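\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\seb}{\subseteq}
\newcommand{\setm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\res}{\!\upharpoonright\!}
\newcommand{\tup}[1]{\langle#1\rangle}
\newcommand{\cone}[1]{\lfloor#1\rfloor}
\newcommand{\minor}{\preccurlyeq}
\newcommand{\PFA}{\textsf{PFA}}
\newcommand{\CH}{\textsf{CH}}
\newcommand{\MA}{\textsf{MA}}
\newcommand{\ZFC}{\textsf{ZFC}}
\newcommand{\bb}{\mathfrak{b}}
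\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\hht}{ht}
\DeclareMathOperator{\pred}{pred}

\begin{document}

\title{The basis problem for Aronszajn tree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Aronszajn tree graphs are one of the two kinds of obstructions to normal
  spanning trees isolated by Diestel and Leader. We prove in $\ZFC$ that,
  given any $\omega_{1}$ of them, there is another which has none of these
  as a minor. So no additional axiom reduces the class to a single
  forbidden minor, or to a countable list. Under $\MA_{\omega_{1}}$ the
  class has no minor-minimal member. Under $\PFA$ any $\omega_{1}$ members
  have a common minor in the class, and there is a basis which is a
  decreasing chain of length $\omega_{2}$. Martin's axiom does not suffice
  for this.
\end{abstract}

\maketitle

\section{Introduction}

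A rooted spanning tree of a graph is \emph{normal} if the two ends of every
edge of the graph are comparable in the tree order. Every countable
connected graph has one. Halin noticed that having one is inherited by
connected minors, and asked for the forbidden minors
\cite[Problem 7.3]{Halin}. Diestel and Leader \cite{DL} studied two classes
of obstructions. The first consists of Halin's
\emph{$(\aleph_{0},\aleph_{1})$-graphs}, the bipartite graphs with sides of
these two sizes in which every vertex on the larger side has infinite
degree. The second consists of the \emph{Aronszajn tree graphs}, or
\emph{AT-graphs}. These are the graphs on an Aronszajn tree in which
adjacent nodes are comparable, and the lower neighbours of each node are
cofinal among its predecessors. Pitz later found that further obstructions
are needed \cite{PitzObstruction}, and gave a complete list of classes
\cite{PitzHalin}.

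Each of these classes is large, so one would like to know how many of its
members have to be forbidden. Call a subclass $\mathcal{B}$ of a class of
graphs a \emph{basis} if every graph in the class has a minor in
$\mathcal{B}$. Call a member \emph{minor-minimal} if it is a minor of each
of its minors in the class. Diestel and Leader asked for a description of
the minor-minimal $(\aleph_{0},\aleph_{1})$-graphs. The main theorem of
Bowler, Geschke and Pitz \cite{BGP} says that under $\MA + \neg\CH$ this
class has a basis with one element. The AT-graphs are left unreduced there,
and as far as I know their basis problem has remained open.

There is a good reason to expect a positive answer under $\PFA$. By a theorem
of Abraham and Shelah \cite{AS}, this axiom makes any two normal Aronszajn
trees isomorphic on a club, and restricting the tree of an AT-graph to a
club amounts to taking a minor. Nevertheless the answer is negative, and no
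extra axiom is involved.

\begin{maintheorem}\label{thm:A}
  Given fewer than $\max\{\omega_{2},\bb\}$ AT-graphs, there is an AT-graph
  which has none of them as a minor. In particular, every basis for the
  AT-graphs has at least $\omega_{2}$ elements.
\end{maintheorem}

There are at most $2^{\omega_{1}}$ AT-graphs up to isomorphism. So the bound
is exact when $2^{\omega_{1}} = \omega_{2}$, and also under $\MA + \neg\CH$.
The second theorem describes what forcing axioms do give.

\begin{maintheorem}\label{thm:B}
  \leavevmode
  \begin{enumerate}
    \item Assume $\MA_{\omega_{1}}$. Then no AT-graph is minor-minimal.
    \item Assume $\PFA$. Then for any $\omega_{1}$ AT-graphs there is an
    AT-graph which is a minor of all of them. The AT-graphs have a basis
    which is a strictly decreasing chain of length $\omega_{2}$.
    \item It is consistent with $\MA + 2^{\omega} = \omega_{2}$ that there
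    are $2^{\omega_{1}}$ AT-graphs such that no AT-graph is a minor of two
    of them.
  \end{enumerate}
\end{maintheorem}

The invariant behind Theorem \ref{thm:A} is the speed at which the
neighbourhoods of cones grow as one climbs the tree. The resulting picture
resembles the one that Todorcevic \cite{Lipschitz} found for Lipschitz
maps between Aronszajn trees. Part (3) of Theorem \ref{thm:B} combines our
analysis of minors with a recent theorem of Polymeris \cite{Polymeris},
obtained independently by Moore and Todorcevic \cite{MT}. I do not know
whether part (1) holds in $\ZFC$.

\medskip
\noindent\emph{Terminology and notation:}
A \emph{model} of a graph $H$ in a graph $G$ is a family of nonempty,
pairwise disjoint, connected sets $B_{u} \seb V(G)$, one for each
$u \in V(H)$, such that $G$ has an edge between $B_{u}$ and $B_{v}$ whenever
$uv$ is an edge of $H$. These \emph{branch sets} may be infinite. If there
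is a model, $H$ is a \emph{minor} of $G$ and we write $H \minor G$. This
relation is transitive.

Trees have a root. For a node $t$ of a tree $T$, we write $\hht(t)$ for its
height, $\pred(t)$ for $\{s : s < t\}$, and $\cone{t}$ for
$\{s : s \ge t\}$. If $\xi \le \hht(t)$, then $t\res\xi$ is the node of
height $\xi$ which is $\le t$. The $\xi$-th level is $T_{\xi}$, and
$T\res C = \bigcup_{\xi \in C}T_{\xi}$. A node is a \emph{successor} or a
\emph{limit} according to its height. A tree is \emph{Hausdorff} if distinct
limit nodes have distinct sets of predecessors; this is not assumed unless
stated. It is \emph{Aronszajn} if it has height $\omega_{1}$ and all its
levels and chains are countable. It is \emph{special} if some
$\sigma : T \to \omega$ is injective on chains. A \emph{subtree} is an
uncountable downward closed subset.

A \emph{$T$-graph} is a graph with vertex set $T$ in which adjacent nodes are
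comparable, and for all $s < t$ the node $t$ has a neighbour in $[s,t)$. So
an AT-graph is a $T$-graph for an Aronszajn tree $T$. The letters $T$ and
$U$ always denote Aronszajn trees. For functions with the same domain,
$=^{*}$ and $<^{*}$ mean that the relation holds at all but finitely many
points. The least size of a $<^{*}$-unbounded subset of $\omega^{\omega}$ is
$\bb$. We use freely that $\MA_{\omega_{1}}$ implies that
$\bb > \omega_{1}$ and that all Aronszajn trees are special, and that $\PFA$
implies $\MA_{\omega_{1}}$ and $2^{\omega_{1}} = \omega_{2}$
(see \cite{Jech}).

\section{Preliminary analysis}

In this section we find out what a minor relation between AT-graphs says
about their trees. We start with two basic properties of $T$-graphs
(see \cite[Section 2]{BD} or \cite[Section 2.2]{PitzHalin}).

\begin{fact}\label{fact:connected}
  In a $T$-graph every interval $[s,t]$ is connected, and every nonempty
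  connected set has a least element.
\end{fact}

Thus $\cone{t}$ is connected, and so is
$\{s \ge t : \hht(s) < \beta\}$ for each $\beta > \hht(t)$.

\begin{definition}
  Let $G$ be a $T$-graph. For $t \in T$, let $N_{G}(t)$ be the set of nodes
  outside $\cone{t}$ which have a neighbour in $\cone{t}$. The \emph{width}
  of $G$ at a successor node $s$ is $w_{G}(s) := |N_{G}(s)|$. We say that
  $G$ has \emph{finite adhesion} if $w_{G}(s)$ is finite for every
  successor $s$.
\end{definition}

Note that $N_{G}(t) \seb \pred(t)$, so $1 \le w_{G}(s) \le \omega$. Also, if
$x < s \le t$ and $x \in N_{G}(t)$, then $x \in N_{G}(s)$. The first lemma
says that widths tend to infinity along every branch.

\begin{lemma}\label{lem:growth}
  Let $G$ be a $T$-graph, $t \in T$ and $n < \omega$. Only finitely many
  successors $s \le t$ satisfy $w_{G}(s) \le n$.
\end{lemma}
\begin{proof}
  Suppose that $s_{0} < s_{1} < \cdots$ are such successors, and let
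  $\lambda$ be the supremum of their heights. The limit node $t\res\lambda$
  has infinitely many lower neighbours. Any $n+1$ of them lie below some
  $s_{k}$, and then they belong to $N_{G}(s_{k})$, a contradiction.
\end{proof}

The second says that a minor cannot be wider than its host on a club of
levels.

\begin{lemma}\label{lem:embedding}
  Let $H$ be a $U$-graph and let $G$ be a $T$-graph of finite adhesion. If
  $H \minor G$, then there are a club $C$ and a height preserving order
  embedding $f : U\res C \to T\res C$ such that
  \[
    w_{H}(v\res(\xi+1)) \le w_{G}(f(v)\res(\xi+1))
  \]
  whenever $v \in U\res C$ and $\xi \in C \cap \hht(v)$.
\end{lemma}
\begin{proof}
  Fix a model $\tup{B_{u} : u \in U}$ and let $f(u)$ be the least element of
  $B_{u}$. Since $f$ is injective and levels are countable, there is a club
  $C$ of limit ordinals such that, for $\xi \in C$ and $u \in U$, we have
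  $\hht(u) < \xi$ iff $\hht(f(u)) < \xi$. As branch sets are connected, the
  following holds for all $x \in U$ and $s \in T$.
  \begin{itemize}[topsep=.5em]
    \item[$(*)$] If $f(x) \notin \cone{s}$ and some vertex of $B_{x}$ has a
    neighbour in $\cone{s}$, then $B_{x}$ meets $N_{G}(s)$.
  \end{itemize}

  Let $\xi \in C$ and $u \in U_{\xi}$, so that $\hht(f(u)) \ge \xi$. Suppose
  the inequality is strict, and put $s := f(u)\res(\xi+1)$. Then
  $B_{u} \seb \cone{s}$, and $(*)$ applies to each of the infinitely many
  lower neighbours $x$ of $u$. This is impossible because $N_{G}(s)$ is
  finite. Hence $\hht(f(u)) = \xi$.

  The set $\bigcup_{y \ge u}B_{y}$ is connected, contains $f(u)$, and has no
  node of height less than $\xi$. So its least element is $f(u)$, and
  $u < v$ implies $f(u) < f(v)$. Conversely, if $v \in U\res C$ and
  $f(u) < f(v)$, then $f(u) = f(v)\res\xi = f(v\res\xi)$, whence $u < v$.
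  Thus $f$ embeds $U\res C$ in $T\res C$.

  Finally let $u < v \in U\res C$ and $u' := v\res(\xi+1)$. The connected set
  $\bigcup_{y \ge u'}B_{y}$ lies in $\cone{f(u)}\setm\{f(u)\}$ and contains
  $f(v)$. So it lies in $\cone{s}$, where $s := f(v)\res(\xi+1)$. Every
  $x \in N_{H}(u')$ satisfies $x \le u$, and so $\hht(f(x)) \le \xi$. By
  $(*)$, each of the disjoint sets $B_{x}$ with $x \in N_{H}(u')$ meets
  $N_{G}(s)$. Therefore $w_{H}(u') \le w_{G}(s)$.
\end{proof}

\begin{definition}
  A \emph{weight} on $T$ is a function $a$ from the successor nodes of $T$
  to the positive integers which is finite-to-one on $\pred(t)$ for every
  $t \in T$. It is \emph{slow for} a $U$-graph $H$ if there is
  $\gamma < \omega_{1}$ with the following property: whenever $u \in U$ and
  $t \in T$ have the same height $\delta$,
  \[
    a(t\res(\xi+1)) < w_{H}(u\res(\xi+1))
  \]
  for all but finitely many $\xi \in [\gamma,\delta)$.
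\end{definition}

Every special tree has a weight, namely $\sigma + 1$ for a specializing
function $\sigma$.

\begin{proposition}\label{prop:slow}
  Let $a$ be a weight on $T$ which is slow for the AT-graph $H$, and let $G$
  be a $T$-graph with $w_{G} \le a$. Then $H$ is not a minor of $G$.
\end{proposition}
\begin{proof}
  Otherwise take $C$ and $f$ from Lemma \ref{lem:embedding}, and let $\gamma$
  witness slowness. Pick $\delta \in C$ with $C \cap [\gamma,\delta)$
  infinite, and a vertex $u$ of $H$ of height $\delta$. Then $u$ and $f(u)$
  contradict the choice of $\gamma$.
\end{proof}

So two things remain for Theorem \ref{thm:A}: to produce graphs whose width
is bounded by a given weight, and to produce slow weights.

\section{Slow weights}

The next construction is essentially the one applied to an antichain
partition in \cite[Proposition 6.4]{GKMP}. What matters here is the
numerical bound.

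\begin{lemma}\label{lem:records}
  For every weight $a$ on $T$ there is a $T$-graph $G$ with $w_{G} \le a$.
\end{lemma}
\begin{proof}
  For $x < t$ write $x^{t}$ for $t\res(\hht(x)+1)$. Join $x$ to $t$ iff
  $a(x^{t}) < a(y)$ for every successor $y$ with $x^{t} < y \le t$.

  Let $z < t$. Among the successors in $(z,t]$, only finitely many have the
  least weight occurring there. The immediate predecessor of the highest of
  these is a neighbour of $t$ in $[z,t)$. So we have a $T$-graph.

  Let $s$ be a successor and $x \in N_{G}(s)$. Then $a(x^{s}) < a(y)$ for all
  successors $y$ with $x^{s} < y \le s$. Thus $x \mapsto a(x^{s})$ is a
  strictly increasing map from $N_{G}(s)$ into $\{1,\dots,a(s)\}$.
\end{proof}

For $\omega_{1}$ graphs we build the tree and its weight together.

\begin{lemma}\label{lem:coherent}
  For any AT-graphs $H_{i}$ $(i < \omega_{1})$ there is an Aronszajn tree
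  with a weight that is slow for every $H_{i}$.
\end{lemma}
\begin{proof}
  Let $H_{i}$ be a $U^{i}$-graph. For $i < \delta < \omega_{1}$ and
  $u \in U^{i}_{\delta}$, define $m_{i,u} : \delta \to \omega+1$ by
  \[
    m_{i,u}(\xi) :=
    \begin{cases}
      \omega & \text{if } \xi < i,\\
      w_{H_{i}}(u\res(\xi+1)) & \text{if } i \le \xi < \delta.
    \end{cases}
  \]
  Let $M_{\delta}$ consist of these functions and the constant function on
  $\delta$ with value $\omega$. Each $M_{\delta}$ is countable. If
  $m \in M_{\delta}$ and $\beta < \delta$, then $m\res\beta \in M_{\beta}$.
  By Lemma \ref{lem:growth}, $m$ takes each finite value only finitely often.

  We define by recursion finite-to-one functions
  $e_{\delta} : \delta \to \omega\setm\{0\}$ such that
  \begin{itemize}[topsep=.5em]
    \item[(a)] $e_{\delta}\res\beta =^{*} e_{\beta}$ for all $\beta < \delta$;
    \item[(b)] $e_{\delta} <^{*} m$ for all $m \in M_{\delta}$.
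  \end{itemize}
  Start with $e_{0} = \es$, and at successor steps append the value $1$. Let
  $\delta$ be a limit. Fix $0 = \delta_{0} < \delta_{1} < \cdots$ cofinal in
  $\delta$, and list $M_{\delta}$ as $\{m_{k} : k < \omega\}$. Put
  $m_{k}'(\xi) := \max\{k+1, m_{k}(\xi)-1\}$, where $\omega - 1 = \omega$.
  For $\xi \in [\delta_{n},\delta_{n+1})$ let
  \[
    e_{\delta}(\xi) := \min\bigl\{\max\{n+1,e_{\delta_{n+1}}(\xi)\},\
    m_{0}'(\xi),\dots,m_{n}'(\xi)\bigr\}.
  \]
  The function $e_{\delta_{n+1}}$ is finite-to-one and satisfies (b). So it
  agrees with $e_{\delta}$ at all but finitely many points of
  $[\delta_{n},\delta_{n+1})$, and (a) follows. Suppose that $\xi$ is in this
  interval and $e_{\delta}(\xi) \le l$. Then either $n < l$ and
  $e_{\delta_{n+1}}(\xi) \le l$, or $m_{k}(\xi) \le l+1$ for some $k < l$.
  For fixed $l$ this leaves finitely many $\xi < \delta$, so $e_{\delta}$ is
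  finite-to-one. Now fix $k$. Below $\delta_{k}$ we have
  $e_{\delta} <^{*} m_{k}$ by (a) and the induction hypothesis. For
  $\xi \ge \delta_{k}$ we have $e_{\delta}(\xi) < m_{k}(\xi)$ unless
  $m_{k}(\xi) \le k+1$, which happens finitely often. This gives (b).

  Let $T$ be the set of all $t : \delta \to \omega\setm\{0\}$ with
  $\delta < \omega_{1}$ and $t =^{*} e_{\delta}$, ordered by extension. By
  (a) it is closed under restrictions, and its levels are countable. It has
  no uncountable chain, since no map from $\omega_{1}$ to $\omega$ is
  finite-to-one. For $t \in T_{\xi+1}$ let $a(t) := t(\xi)$. This is a
  weight, and by (b) the ordinal $\gamma = i$ witnesses that it is slow for
  $H_{i}$.
\end{proof}

When $\bb$ is large, the tree can be given in advance.

\begin{lemma}\label{lem:bounding}
  Assume $\bb > \omega_{1}$. Let $T$ be special, and let $\mathcal{H}$ be a
  family of fewer than $\bb$ AT-graphs. Then $T$ has a weight that is slow
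  for every member of $\mathcal{H}$.
\end{lemma}
\begin{proof}
  Let $\sigma$ specialize $T$. For $H \in \mathcal{H}$, a vertex $u$ of $H$
  of height $\delta$, and $t \in T_{\delta}$, put
  \[
    h_{H,u,t}(n) := \sup\{\sigma(t\res(\xi+1)) :
    \xi < \delta,\ w_{H}(u\res(\xi+1)) \le n\}.
  \]
  This is finite by Lemma \ref{lem:growth}. There are fewer than $\bb$ of
  these functions, so some strictly increasing $h \in \omega^{\omega}$
  eventually dominates each of them. Let $a(s)$ be the least $k \ge 1$ with
  $\sigma(s) \le h(k+1)$. Then $a$ is a weight.

  Fix $H$, $u$ and $t$ as above. For all but finitely many $\xi$, the width
  $n := w_{H}(u\res(\xi+1))$ is either infinite, or satisfies $n \ge 2$ and
  $h_{H,u,t}(n) \le h(n)$. In both cases $a(t\res(\xi+1)) < n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
  If there are at most $\omega_{1}$ graphs, apply Lemma \ref{lem:coherent}.
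  Otherwise their number lies strictly between $\omega_{1}$ and $\bb$, and we
  apply Lemma \ref{lem:bounding} to any special Aronszajn tree. In either
  case we get a weight which is slow for all the given graphs. Now use
  Lemma \ref{lem:records} and Proposition \ref{prop:slow}.
\end{proof}

\section{Forcing a common minor}

We now prepare part (2) of Theorem \ref{thm:B}. We first show that it is
enough to find the common minor above a countable level.

\begin{lemma}\label{lem:apex}
  Every AT-graph $G$ contains a vertex $z$ and models of two AT-graphs,
  disjoint from each other and from $z$, such that every branch set of
  either model contains a neighbour of $z$.
\end{lemma}
\begin{proof}
  Let $G$ be a $T$-graph. Choose a node on each limit level, and a lower
  neighbour of it. Pressing down gives a vertex $z$ with uncountably many
  neighbours. Let $S$ be the set of $t$ such that $\cone{t}$ contains
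  uncountably many neighbours of $z$. Then $S$ is downward closed, and each
  of its nodes has extensions in $S$ on all higher levels. Since $S$ has no
  uncountable chain, it has distinct nodes $s_{0},s_{1}$ on some level
  $\alpha > \hht(z)$.

  Choose a club $C$ with minimum $\alpha$ such that, for every
  $t \in S\res C$, the set
  \[
    P_{t} := \{x \in \cone{t} : \hht(x) < \min(C\setm(\hht(t)+1))\}
  \]
  contains a neighbour of $z$. These sets are connected and pairwise
  disjoint. If there is an edge between $P_{s}$ and $P_{t}$, then $s$ and $t$
  are comparable. If $s < t$, then a neighbour of $t$ in $[s,t)$ lies in
  $P_{s'}$ for some $s' \in S\res C$ with $s \le s' < t$. So for each $k < 2$,
  the sets $P_{t}$ with $t \ge s_{k}$ form a model of an AT-graph.
\end{proof}

For a $U$-graph $H$, write $H_{>\alpha}$ for the subgraph induced by the
nodes of height greater than $\alpha$.

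\begin{lemma}\label{lem:tails}
  For every AT-graph $G$ there are AT-graphs $G^{n}$ $(n < \omega)$ with the
  following property. If $H$ is an AT-graph of finite adhesion, and there is
  $\alpha < \omega_{1}$ with $H_{>\alpha} \minor G^{n}$ for all $n$, then
  $H \minor G$.
\end{lemma}
\begin{proof}
  Apply Lemma \ref{lem:apex} to $G$, call the first of the two AT-graphs
  $G^{0}$, apply the lemma again to the second, and continue in this way.
  Composing the models, we obtain in $G$ connected sets $Z_{n}$, which
  represent the successive vertices $z$, and models of AT-graphs $G^{n}$, all
  pairwise disjoint. Any two of the $Z_{n}$ are joined by an edge. For
  $k \le n$, there is an edge from $Z_{k}$ to every branch set of $G^{n}$.

  Let $H$ be a $U$-graph as in the statement. List the countably many nodes
  of height at most $\alpha$ as $x_{0},x_{1},\dots$, and give $x_{k}$ the
  branch set $Z_{k}$. For $s \in U_{\alpha+1}$, choose pairwise distinct
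  integers $n(s)$ such that $N_{H}(s) \seb \{x_{k} : k \le n(s)\}$. Take a
  model in $G^{n(s)}$ of the subgraph induced by $\cone{s}$, and transfer it
  to $G$. As $H$ has no edges between two of these cones, the resulting
  branch sets form a model of $H$.
\end{proof}

The common minor will be added by finite approximations. The poset is built
on the pattern of Baumgartner's forcing for adding a club
\cite{Baumgartner} and the club-isomorphism forcing of \cite{AS}. It adds
$\omega_{1}$ embeddings at once, and it chooses the edges of the minor along
with them. Its properness rests on the following well-known fact. The
version with two sets is due to Baumgartner, Malitz and Reinhardt
\cite{BMR}, and the infinite version follows from it by
$\omega_{1} \to (\omega_{1},\omega)^{2}$.

\begin{fact}\label{fact:BMR}
  Let $\mathcal{A}$ be an uncountable family of pairwise disjoint finite
  subsets of a disjoint union of finitely many Aronszajn trees. There is an
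  infinite $\mathcal{A}' \seb \mathcal{A}$ such that nodes from different
  members of $\mathcal{A}'$ are always incomparable.
\end{fact}

\begin{theorem}\label{thm:forcing}
  Assume $\PFA$, and let $G_{\alpha}$ $(\alpha < \omega_{1})$ be AT-graphs.
  There are an AT-graph $H$ and a club $C$ such that for every $\alpha \in C$
  there is $\beta < \omega_{1}$ with $H_{>\beta} \minor G_{\alpha}$.
\end{theorem}
\begin{proof}
  Let $G_{\alpha}$ be a $T^{\alpha}$-graph. By deleting the nodes with
  countable cones, we may assume that all cones of $T^{\alpha}$ are
  uncountable. Write $N_{\alpha}$ for $N_{G_{\alpha}}$. For $t \in T^{\alpha}$
  and a finite $F \seb \pred(t)$, call $t$ \emph{$F$-large} if
  $F \seb N_{\alpha}(t')$ for uncountably many $t' \ge t$. In that case
  $F \seb N_{\alpha}(t)$, and $t$ has $F$-large extensions on all higher
  levels. Every node is $\es$-large.

  There is a club $E$ of limit ordinals such that the following hold whenever
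  $\delta \in E$, $\alpha < \delta$, $t \in T^{\alpha}$ and
  $\hht(t) < \delta$.
  \begin{itemize}[topsep=.5em]
    \item[(E1)] Every $x \in N_{\alpha}(t)$ has a neighbour in $\cone{t}$ of
    height less than $\delta$.
    \item[(E2)] If $t$ is $F$-large, then there are $z \ge t$ of height less
    than $\delta$ and infinitely many $(F \cup \{z\})$-large nodes of height
    $\delta$ with pairwise distinct sets of predecessors.
  \end{itemize}
  Only (E2) needs an argument. Let $t$ be $F$-large. On each limit level above
  $t$, choose an $F$-large extension of $t$ and a lower neighbour of it in
  $\cone{t}$. By pressing down, one neighbour $z$ is chosen uncountably often,
  so there is an $(F \cup \{z\})$-large node. Each such node has two
  incomparable $(F \cup \{z\})$-large extensions, as there are no uncountable
  chains. Hence there is an infinite antichain of these nodes, and so
  infinitely many of them lie on a single level $\xi$. Their extensions
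  witness (E2) for every $\delta > \xi$. It now suffices to let $E$ consist
  of ordinals closed under the map $(\alpha,t,F) \mapsto \xi$ and under a
  choice of witnesses for (E1).

  \smallskip
  \noindent\emph{The poset.}
  Fix a Hausdorff Aronszajn tree $U$. A condition of $\P$ is a tuple
  $p = (L,b,X,R,\tup{f_{\alpha} : \alpha \in L})$ satisfying the following.
  \begin{itemize}[topsep=.5em]
    \item[(P1)] $L$ is a finite subset of $E \cup \{0\}$ containing $0$. The
    function $b : L \to \omega_{1}$ satisfies $\alpha \le b(\alpha)$, and
    $b(\alpha) < \beta$ whenever $\alpha < \beta$ are in $L$.
    \item[(P2)] $X$ is a finite subset of $U\res L$ which contains the root
    and is closed under restriction to levels in $L$.
    \item[(P3)] $f_{\alpha}$ maps $\{u \in X : \hht(u) > \alpha\}$ into
    $T^{\alpha}$ and preserves height and order. The map
    $u \mapsto \pred(f_{\alpha}(u))$ is injective.
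    \item[(P4)] $R$ is a set of pairs $(x,u)$ of elements of $X$ with $x < u$.
    For each of them and each $\alpha \in L \cap \hht(x)$, the set
    $N_{\alpha}(f_{\alpha}(u))$ has an element with height in
    $[\hht(x),b(\hht(x))]$.
  \end{itemize}
  We let $q \le p$ if $L$, $X$, $R$ and the $f_{\alpha}$ of $q$ include those
  of $p$, and $b^{q} \ge b^{p}$ on $L^{p}$. In particular, no extension of $p$
  has a level in an interval $(\alpha,b^{p}(\alpha)]$. We say that $p$
  \emph{omits} the ordinals in these intervals. Increasing $b$ preserves
  (P4).

  A condition can be extended in the following ways.
  \begin{itemize}[topsep=.5em]
    \item[(i)] Any $\delta \in E$ above $\ran(b)$ can be added to $L$, with
    $b(\delta) = \delta$ and $f_{\delta} = \es$.
    \item[(ii)] Any $\xi \notin L$ can be omitted, by increasing $b$ at
    $\max(L \cap \xi)$.
    \item[(iii)] Any $u \in U\res L$ can be added to $X$. We add its missing
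    restrictions one at a time, so assume that $u \notin X$ and
    $u\res\beta \in X$, where $\beta := \max(L \cap \hht(u))$. For
    $\alpha \in L \cap \hht(u)$, apply (E2) with $\delta = \hht(u)$ and
    $F = \es$. Use $t = f_{\alpha}(u\res\beta)$ if $\alpha < \beta$, and the
    root if $\alpha = \beta$. All but finitely many of the resulting nodes can
    serve as $f_{\alpha}(u)$.
    \item[(iv)] If $u \in X$ is not the root and
    $\beta = \max(L \cap \hht(u))$, then $(u\res\beta,u)$ can be added to $R$.
    Indeed, for each $\alpha \in L \cap \beta$ the node $f_{\alpha}(u)$ has a
    neighbour with height in $[\beta,\hht(u))$, and we increase $b(\beta)$ to
    bound these heights.
  \end{itemize}

  \smallskip
  \noindent\emph{Properness.}
  Let $\theta$ be large and regular, let $M \prec H(\theta)$ be countable and
  contain all the objects above, and put $\delta := M \cap \omega_{1}$. By (i),
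  every condition in $M$ has an extension $p$ with $\delta \in L^{p}$. We show
  that such a $p$ is $(M,\P)$-generic. So let $D \in M$ be dense, and let
  $q \in D$ extend $p$. We must find $r \in D \cap M$ compatible with $q$.

  For a condition $r$ and $\varepsilon \in L^{r}$, let $r\res\varepsilon$ be
  obtained by discarding all levels and indices $\ge \varepsilon$, and all
  nodes of height $\ge \varepsilon$. Then $q\res\delta \in M$. Put
  $K := L^{q} \cap \delta$, and let $u_{0},\dots,u_{m-1}$ list
  $X^{q} \cap U_{\delta}$. Since $U$ is Hausdorff and (P3) holds, we can fix
  $\gamma$ with $\max K < \gamma < \delta$ such that the nodes
  $u_{k}\res\gamma$ are pairwise distinct, and for each $\alpha \in K$ so are
  the nodes $f^{q}_{\alpha}(u_{k})\res\gamma$.

  Let $Z$ be the set of $\varepsilon > \gamma$ for which there is $r \in D$
  such that $\varepsilon \in L^{r}$, $r\res\varepsilon = q\res\delta$, and
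  $X^{r} \cap U_{\varepsilon}$ can be listed as $u_{0}',\dots,u_{m-1}'$ with
  \[
    u_{k}'\res\gamma = u_{k}\res\gamma, \qquad
    f^{r}_{\alpha}(u_{k}')\res\gamma = f^{q}_{\alpha}(u_{k})\res\gamma
    \qquad (k < m,\ \alpha \in K).
  \]
  Then $Z \in M$ and $\delta \in Z$, so $Z$ is uncountable. Fix in $M$ a
  choice of witnesses. For $\alpha \in K$, the sets $\pred(t)$ with
  $t \in T^{\alpha}$ form an Aronszajn tree under inclusion. In the disjoint
  union of these trees and $U$, let $A_{\varepsilon}$ consist of the nodes
  $u_{k}'$ and $\pred(f^{r}_{\alpha}(u_{k}'))$ coming from the witness for
  $\varepsilon$. They all have height $\varepsilon$. Let $A$ be the
  corresponding set for $q$ and $\delta$.

  We claim that there is $\varepsilon \in Z \cap \delta$ such that no node of
  $A_{\varepsilon}$ is below a node of $A$. This is trivial if $m = 0$.
  Otherwise apply Fact \ref{fact:BMR} in $M$ to get infinitely many
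  $\varepsilon \in Z \cap \delta$ whose sets $A_{\varepsilon}$ are mutually
  incomparable. Each node of the finite set $A$ is above nodes from at most
  one of them, and the claim follows. Fix such an $\varepsilon$ and its
  witness $r \in D \cap M$.

  To build a common extension, let $L$, $b$ and $R$ be the unions of the
  corresponding parts of $q$ and $r$. Then (P1) holds, because all ordinals
  occurring in $r$ are below $\delta$. Let
  \[
    X := X^{q} \cup X^{r} \cup
    \{u_{k}\res\beta : k < m,\ \beta \in L^{r}\setm\varepsilon\}.
  \]
  We have $u_{k}\res\varepsilon \ne u_{l}'$ for all $k,l < m$. For $k \ne l$
  this follows from the choice of $\gamma$, and for $k = l$ from the choice of
  $\varepsilon$. So the nodes of $X\setm X^{r}$ are incomparable with the
  nodes of $X^{r}$ of height at least $\varepsilon$. It remains to define
  $f_{\alpha}$ and to check (P3) and (P4) for each $\alpha \in L$.

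  \begin{itemize}[topsep=.5em,itemsep=.3em]
    \item[$\blacktriangleright$] Case $\alpha \ge \delta$. Let
    $f_{\alpha} := f^{q}_{\alpha}$. There is nothing new to check.

    \item[$\blacktriangleright$] Case $\alpha \in K$. Extend
    $f^{q}_{\alpha} \cup f^{r}_{\alpha}$ by
    $f_{\alpha}(u_{k}\res\beta) := f^{q}_{\alpha}(u_{k})\res\beta$. This
    preserves height and order. The $2m$ nodes
    $f^{q}_{\alpha}(u_{k})\res\varepsilon$ and $f^{r}_{\alpha}(u_{l}')$ have
    pairwise distinct sets of predecessors, again by the choice of $\gamma$
    and $\varepsilon$. This gives (P3), and (P4) is inherited from $q$
    and $r$.

    \item[$\blacktriangleright$] Case $\alpha \in L^{r}\setm\varepsilon$. We
    must extend $f^{r}_{\alpha}$ to
    $W := \{u \in X\setm X^{r} : \hht(u) > \alpha\}$. By recursion on height we
    choose $f_{\alpha}(u)$ for $u \in W$, and also a node $z_{u}$ if $u$ is
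    not maximal in $W$. We maintain that $f_{\alpha}(u)$ is $F_{u}$-large,
    where $F_{u} := \{z_{x} : x \in W,\ x < u\}$.

    The minimal nodes of $W$ lie on the first level of $L$ above $\alpha$. By
    (E2) applied to the root, we can give them images whose sets of
    predecessors differ from each other and from those of the values of
    $f^{r}_{\alpha}$. Suppose that $f_{\alpha}(u)$ is defined and $u$ is not
    maximal in $W$, and let $\beta$ be the next level of $L$. Apply (E2) to
    $\beta$, $f_{\alpha}(u)$ and $F_{u}$. Let $z_{u}$ be the resulting $z$, and
    send the extensions of $u$ in $W \cap U_{\beta}$ to different ones among
    the resulting nodes of height $\beta$. Increase $b(\hht(u))$ to
    $\hht(z_{u})$ if necessary. This keeps (P1), since $\hht(z_{u}) < \beta$.

    The construction ensures (P3). For pairs in $R^{r}$, (P4) is inherited.
    If $(x,u) \in R^{q}$ and $\hht(x) > \alpha$, then $x,u \in W$, and
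    $z_{x} \in F_{u} \seb N_{\alpha}(f_{\alpha}(u))$ witnesses (P4).
  \end{itemize}
  We have found a condition below $q$ and $r$, so $\P$ is proper.

  \smallskip
  \noindent\emph{The minor.}
  By (i)--(iv), the following sets are dense for all $\xi < \omega_{1}$ and
  all $u \in U$ with $\hht(u) > \xi$:
  \begin{itemize}[topsep=.5em]
    \item the conditions which have a level above $\xi$, and which either have
    $\xi$ as a level or omit it;
    \item the conditions which omit $\xi$, or omit $\hht(u)$, or have a pair
    $(x,u) \in R$ with $\hht(x) \ge \xi$.
  \end{itemize}
  Use $\PFA$ to get a filter meeting all of them. Let $C$, $R$ and
  $f_{\alpha}$ be the unions of the $L^{p}$, $R^{p}$ and $f^{p}_{\alpha}$ over
  the filter. The set $C$ is unbounded. It is closed, because an omitted
  ordinal is not a limit point of $C$. By the second group of dense sets, $R$
  is the edge set of a $(U\res C)$-graph $H$, and $f_{\alpha}$ is defined at
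  all $u \in U\res C$ with $\hht(u) > \alpha$. Heights are still computed in
  $U$ here.

  Fix $\alpha \in C$, and for each such $u$ put
  \[
    B_{u} := \{t \in \cone{f_{\alpha}(u)} :
    \hht(t) < \min(C\setm(\hht(u)+1))\}.
  \]
  These sets are connected in $G_{\alpha}$ and pairwise disjoint. Let
  $(x,u) \in R$ with $\hht(x) > \alpha$. The element of
  $N_{\alpha}(f_{\alpha}(u))$ given by (P4) lies in $B_{x}$, and by (E1) it has
  a neighbour in $B_{u}$. So the $B_{u}$ form a model in $G_{\alpha}$ of the
  part of $H$ above level $\alpha$ of $U$.
\end{proof}

\section{Consistency results}

Lemma \ref{lem:records} gives some narrow graph on a weighted tree. Martin's
axiom lets us find one inside any given graph.

\begin{lemma}\label{lem:thin}
  Assume $\MA_{\omega_{1}}$. Let $G$ be a $T$-graph and let $a$ be a weight on
  $T$. Then $G$ has a spanning subgraph $G'$ which is a $T$-graph and
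  satisfies $w_{G'} \le a$.
\end{lemma}
\begin{proof}
  Write edges as pairs $(x,t)$ with $x < t$. For a set $p$ of edges and a
  successor $s$ with immediate predecessor $s^{-}$, let
  \[
    N_{p}(s) := \{s^{-}\} \cup
    \{x : (x,t) \in p \text{ for some $t$ with } x < s \le t\}.
  \]
  Let $\Q$ consist of the finite sets $p$ of edges of $G$ such that
  $|N_{p}(s)| \le a(s)$ for all successors $s$, ordered by reverse inclusion.

  Let $p \in \Q$, let $t$ be a limit node and let $z < t$. Choose a neighbour
  $x \in [z,t)$ of $t$ so high that $a(s) \ge |p|+2$ for all successors
  $s \in (x,t)$. Then $p \cup \{(x,t)\} \in \Q$. So the conditions containing
  an edge from $t$ to $[z,t)$ are dense. Given a filter which meets these
  $\omega_{1}$ sets, its union together with all the edges $(s^{-},s)$ is the
  required graph.

  It remains to see that $\Q$ is ccc. Let $p_{\nu}$ $(\nu < \omega_{1})$ be
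  conditions, all of the same size $k$. Let $d_{\nu}$ consist of the ends of
  the edges in $p_{\nu}$, and of all successors $s$ with $a(s) \le 2k$ which
  lie below one of these ends. This set is finite. We may assume that the
  $d_{\nu}$ form a $\Delta$-system with root $d$, and that all nodes of
  $d_{\nu}\setm d$ are higher than all nodes of $d$. For a successor $s \in d$
  we then have $N_{p_{\nu}}(s) \seb d \cup \{s^{-}\}$. So we may also assume
  that these sets do not depend on $\nu$.

  Let $p := p_{\mu} \cup p_{\nu}$ for some $\mu \ne \nu$, and let $s$ be a
  successor. If $a(s) > 2k$, then $|N_{p}(s)| \le 2k+1 \le a(s)$. Suppose that
  $a(s) \le 2k$. If $s \in d$, then $N_{p_{\mu}}(s) = N_{p_{\nu}}(s)$. If
  $s \notin d$, then one of these two sets is $\{s^{-}\}$. Either way
  $N_{p}(s)$ equals one of them, and so $p \in \Q$.
\end{proof}

For the last part of Theorem \ref{thm:B} we need the main theorem of
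\cite{Polymeris}; see also \cite{MT}.

\begin{fact}\label{fact:far}
  There is a model of $\MA + 2^{\omega} = \omega_{2}$ with a family
  $\mathcal{T}$ of $2^{\omega_{1}}$ Aronszajn trees which has the following
  property. If $T'$ and $S'$ are subtrees of distinct members of
  $\mathcal{T}$, then $T'\res C$ and $S'\res C$ are not isomorphic for any
  club $C$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:B}]
  (1) Let $G$ be a $T$-graph. Since $T$ is special and $\bb > \omega_{1}$,
  Lemma \ref{lem:bounding} gives a weight on $T$ which is slow for $G$. Apply
  Lemma \ref{lem:thin} to it. The resulting AT-graph $G'$ is a subgraph of
  $G$, and $G$ is not a minor of $G'$ by Proposition \ref{prop:slow}.

  (2) Let $K_{i}$ $(i < \omega_{1})$ be AT-graphs, and let $K_{i}^{n}$ be the
  graphs which Lemma \ref{lem:tails} associates with $K_{i}$. List all the
  $K_{i}^{n}$ as $\tup{G_{\alpha} : \alpha < \omega_{1}}$, each one stationarily
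  often, and take $H$ and $C$ from Theorem \ref{thm:forcing}. The tree of $H$
  is special, so by Lemma \ref{lem:thin} we may assume that $H$ has finite
  adhesion. Fix $i$. Every $K_{i}^{n}$ has an index in $C$, so there is a
  single $\beta < \omega_{1}$ with $H_{>\beta} \minor K_{i}^{n}$ for all $n$.
  Hence $H \minor K_{i}$.

  Now list all AT-graphs up to isomorphism as
  $\tup{J_{\nu} : \nu < \omega_{2}}$, and define $H_{\nu}$ by recursion. Take an
  AT-graph $H'$ which is a minor of $J_{\nu}$ and of all $H_{\mu}$ with
  $\mu < \nu$. By (1), there is an AT-graph $H_{\nu} \minor H'$ which does not
  have $H'$ as a minor. Then $\tup{H_{\nu} : \nu < \omega_{2}}$ is strictly
  decreasing, and it is a basis.

  (3) Work in the model of Fact \ref{fact:far}. Each $T \in \mathcal{T}$ is
  special, so by Lemma \ref{lem:records} it carries a $T$-graph $G_{T}$ of
  finite adhesion. Suppose that a $U$-graph is a minor of both $G_{T}$ and
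  $G_{S}$. By Lemma \ref{lem:embedding}, there is a club $C$ such that $U\res C$
  has height preserving embeddings into $T\res C$ and $S\res C$. The downward
  closures of their ranges are subtrees $T'$ and $S'$ with
  $T'\res C \cong U\res C \cong S'\res C$. Therefore $T = S$.
\end{proof}

\section{Final remarks and open questions}

Theorem \ref{thm:A} concerns lists made of AT-graphs. A simpler count of the
same kind shows that no list of $\omega_{1}$ graphs of any sort answers
Halin's problem, even for graphs of size $\omega_{1}$. Recall that a graph has
\emph{countable colouring number} if its vertices can be well-ordered so that
each has finitely many earlier neighbours. By \cite[Theorem 1.1]{PitzHalin}, a
connected graph has a normal spanning tree iff all its minors have countable
colouring number.

\begin{proposition}
  Given $\omega_{1}$ connected graphs without normal spanning trees, there is a
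  connected graph of size $\omega_{1}$ without a normal spanning tree which has
  none of them as a minor.
\end{proposition}
\begin{proof}
  Graphs of size greater than $\omega_{1}$ can be ignored. So, after passing to
  minors, it is enough to avoid graphs $K_{i}$ $(i < \omega_{1})$ on
  $\omega_{1}$ which do not have countable colouring number. Let $S_{i}$ be the
  set of limit $\delta$ such that some vertex $v_{i,\delta} \ge \delta$ of
  $K_{i}$ has infinitely many neighbours below $\delta$. This set is
  stationary. Otherwise we could order each interval of a club of limit
  ordinals disjoint from $S_{i}$ in type $\omega$, and get a countable
  colouring number.

  For each limit $\delta$, choose an increasing cofinal
  $c_{\delta} : \omega \to \delta$ with the following property. If $i < \delta$
  and $\delta \in S_{i}$, then for all large enough $\xi < \delta$ the vertex
  $v_{i,\delta}$ has more than $|\ran(c_{\delta}) \cap \xi| + 1$ neighbours
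  below $\xi$. To do so, list these countably many vertices, and make sure that
  each of the first $n+1$ has more than $n+2$ neighbours below $c_{\delta}(n)$.
  Let $G$ be the comparability graph of the tree formed by
  $\omega_{1}^{<\omega}$ and the $c_{\delta}$. It has no normal spanning tree by
  \cite[Theorem 3.1]{PitzObstruction}.

  Let $V_{\xi} := \xi^{<\omega} \cup \{c_{\delta} : \delta < \xi\}$, and suppose
  that $\tup{B_{x} : x < \omega_{1}}$ is a model of $K_{i}$ in $G$. There is a
  club $C$ such that for $\xi \in C$ we have $x < \xi$ iff $B_{x}$ meets
  $V_{\xi}$. Take a limit point $\delta > i$ of $C$ in $S_{i}$, and put
  $v := v_{i,\delta}$. For $\xi \in C$ with $\xi \le \delta$, let $D_{\xi}$ be the
  component of $G - V_{\xi}$ containing $B_{v}$. If $x < \xi$ is a neighbour of
  $v$, then $B_{x}$ meets the neighbourhood of $D_{\xi}$. The only component of
  $G - V_{\delta}$ with infinite neighbourhood is $\{c_{\delta}\}$, so
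  $B_{v} = \{c_{\delta}\}$. For $\xi < \delta$, the neighbourhood of $D_{\xi}$
  then has exactly $|\ran(c_{\delta}) \cap \xi| + 1$ elements. For large
  $\xi \in C \cap \delta$ this contradicts the choice of $c_{\delta}$.
\end{proof}

Is it consistent that some AT-graph is minor-minimal? Theorem \ref{thm:A} does
not exclude this, since the narrow graph which it produces need not be a minor
of the given one. This is the point at which we used Martin's axiom.

Does every basis for the AT-graphs have size $2^{\omega_{1}}$? By
Theorem \ref{thm:A}, a counterexample would need
$2^{\omega_{1}} > \max\{\omega_{2},\bb\}$.

\end{document}
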